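\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{Val}}
\newcommand{\loss}{\mathrm{Loss}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\result}[2]{\begin{quote}\textbf{Result #1:} #2\end{quote}}

\title{How to Persuade a Privately Informed Receiver:\\ the Complexity of Two Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bayesian persuasion of a receiver who must accept or reject, and who has a private signal about the state. Computing an optimal signaling scheme is known to be NP-hard when the receiver may have many actions. Vurankaya and Topcu~\cite{VT26} recently asked whether two actions admit a polynomial time algorithm. We show that they do not unless P $=$ NP, and we determine how well the optimum can be approximated. Let $m$ be the number of private signals and $\kappa$ their largest likelihood ratio. A two-message scheme, computable in polynomial time, is an $O(\min\{m,\log^2 2\kappa\})$-approximation, and it is NP-hard to lower the exponent of either $m$ or $\log 2\kappa$. For bounded $\kappa$ we give a PTAS for arbitrarily many states and signals, against a receiver who best responds exactly. The exponent of its running time is linear in $\kappa$, which is nearly optimal under the Exponential Time Hypothesis. Finally, there is no FPTAS unless P $=$ NP, even when $\kappa$ is arbitrarily close to one.
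\end{abstract}

\section{Introduction}\label{sec:intro}

People who are being persuaded usually have other sources of information. Consider a manufacturer that designs a certification test for its products. A customer sees the outcome of the test, but he has also read a review that the manufacturer does not observe. A lenient test passes many products and convinces only the customers whose reviews were favorable. A strict test convinces more customers and passes fewer products. If products can be flawed in many ways, and different reviews detect different flaws, the manufacturer must also decide which customers to give up on.

How hard is it to design the best test? We consider this question in the model of Kamenica and Gentzkow~\cite{KG11}. A \emph{sender} commits to a scheme that maps each of $n$ states to a random message. A \emph{receiver} observes the message and one of $m$ private signals, which we call his \emph{type}. The message and the type are independent given the state. The receiver then accepts or rejects, and the sender wants him to accept. She knows how his type is generated, but she can neither observe it nor ask for it.

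Without private information, an optimal scheme is given by a small linear program. With private information, the problem coincides with computing a best response to a competing sender, which Hossain et al.~\cite{HWL24} proved NP-hard for general action sets. The case of two actions has remained unresolved. Vurankaya and Topcu~\cite{VT26} study how to learn a good scheme for such a receiver. Their algorithm solves an offline problem in exponential time, and they leave open whether polynomial time suffices.

There are reasons to expect the two-action case to be easy. All types have the same preferences, so they agree on which states are good. They also agree on the order in which bad states are best pooled with good ones. Our first result shows that the problem is nevertheless hard, and identifies its approximability. We measure the strength of the private information by $\kappa$, the largest factor by which the probability of a type can differ between two states.

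\result{I}{A scheme with two messages, computable in polynomial time, obtains at least a $1/\min\{m,\,64\log^2 2\kappa\}$ fraction of the optimum. For every constant $\delta>0$, it is NP-hard to achieve the ratio $O(m^{1-\delta})$ or the ratio $O(\log^{2-\delta}2\kappa)$. (Theorems~\ref{thm:approx} and~\ref{thm:hard})}

The hard instances contain extremely informative types. A review typically shifts a customer's odds by a moderate factor, however many states and reviews there are. Our second result shows that this restriction alone allows an arbitrarily good approximation. It requires no bound on the magnitudes of the payoffs, no lower bound on the prior, and no order on the types.

\result{II}{A scheme that obtains a $1-\varepsilon$ fraction of the optimum can be computed in time $(nm)^{O(\kappa\varepsilon^{-2}\log(2/\varepsilon))}$ times a polynomial in the input length. The guarantee holds against a receiver who best responds exactly. (Theorem~\ref{thm:ptas})}

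Our third result limits how far this running time can be improved. It holds even if there is a single good state and the receiver's payoff from accepting is always $+1$ or $-1$.

\result{III}{There is a constant $\varepsilon_0>0$ for which additive error $\varepsilon_0$ is NP-hard to achieve. Under the Exponential Time Hypothesis (ETH), it cannot be achieved in time $(nm)^{O(\kappa^{1-\delta})}$ for any $\delta>0$. Moreover, for every constant $\kappa_0>1$, instances with $\kappa\le\kappa_0$ admit no FPTAS unless P $=$ NP. (Theorems~\ref{thm:eth} and~\ref{thm:nofptas})}

In Section~\ref{sec:extensions} we extend Result II to any constant number of ordered actions under a single-crossing condition.

\paragraph*{Our Approach:}
Against a known type, the sender faces a fractional knapsack problem: the good states supply capacity and the bad states consume it. A nearly optimal solution is described by two numbers, namely a cutoff that selects some bad states and the probability with which they are included. Up to rounding, each number takes only $O(\log 2\kappa)$ values across all types. This gives the algorithm of Result I. The matching reduction uses both numbers. It places the $N$ vertices of a graph on a $\sqrt N\times\sqrt N$ grid of scales, so that $\log\kappa$ is only about $\sqrt N$. Sharing scales gives the sender unintended ways to profit, and we bound these by passing to a power of the graph.

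For Result II, we replace each message by random messages that are sent in few states. Sampling perturbs the receiver's incentives, and an arbitrarily small perturbation can make a type reject. We correct this by slightly lowering the probability of the message in all bad states. Since the types agree on which states are bad, one such discount helps all of them at once.

\subsection{Related Work}

\paragraph*{Relationship with Persuasion of Informed Receivers.}
The closest works are~\cite{HWL24,VT26}, discussed above. Kolotilin et al.~\cite{KMZL17} consider a receiver whose private information concerns his preferences and is independent of the state. Guo and Shmaya~\cite{GS19} consider two actions and private information about the state, as we do. Under a monotone likelihood ratio assumption, they show that optimal disclosure has a nested interval structure. We make no monotonicity assumption on the types.

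\paragraph*{Relationship with Public Signaling.}
Addressing an unknown type resembles addressing many receivers through one public channel. Dughmi and Xu~\cite{DX17} show that public persuasion with two actions is NP-hard to approximate within any constant factor. In that problem the receivers may disagree about which states are good, whereas our types cannot. Sampling from a posterior is a standard tool in this area. It goes back to sparse approximations of mixed strategies~\cite{Alt94,LMM03} and was developed for signaling by Cheng et al.~\cite{CCD15}. For public persuasion it yields bi-criteria guarantees, in which receivers follow recommendations that are only approximately optimal~\cite{CCD15,Xu20}. Result II needs no such relaxation.

\paragraph*{Relationship with Pricing.}
Repairing approximate incentives by a multiplicative discount is a known technique in revenue maximization~\cite{DW12}. Cai and Velegkas~\cite{CV21} apply it after simplifying the signals of experiments that are for sale. Our model has no payments, and the probability placed on bad states takes their role. In the same way, our hard instances resemble item pricing for single-minded buyers, whose APX-hardness is due to Guruswami et al.~\cite{GHK05}. The use of geometric scales to turn a pricing into a semi-induced matching appears in~\cite{ERRS09,CLN13b}. Bounding such matchings in graph powers is an idea of Chalermsook, Laekhanukit and Nanongkai~\cite{CLN13a}. We prove the version that we need, and combine it with a second family of scales to reach the exponent two in Result I.

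\section{Preliminaries}\label{sec:prelim}

\paragraph*{Model and Notation.}
Let $\Omega$ be the set of states and $S$ the set of types, with $|\Omega|=n\ge2$ and $|S|=m\ge2$. The state $\omega$ is drawn from a prior $\mu$ with full support, and the type $s$ is drawn with probability $\pi(s\mid\omega)$. We write $w(\omega,s)=\mu(\omega)\pi(s\mid\omega)$, and we discard types of probability zero. The \textbf{likelihood ratio} of the instance is
\[
\kappa=\max_{s,\omega,\omega'}\frac{\pi(s\mid\omega)}{\pi(s\mid\omega')},
\]
with $\kappa=\infty$ if some $\pi(s\mid\omega)$ is zero.

Rejection gives both players payoff $0$. Acceptance gives the receiver $u(\omega)\in\R$ and the sender $v(\omega)\ge0$. Our algorithms allow any such $v$, and all our hardness results use $v\equiv1$. The states in $\Omega^+=\{\omega:u(\omega)\ge0\}$ are \textbf{good}, and those in $\Omega^-=\Omega\setminus\Omega^+$ are \textbf{bad}. The input lists $w$, $u$ and $v$ as rational numbers. We use $\log$ for the base-two logarithm, $\one_D$ for the indicator vector of a set $D$, and $\alpha(H)$ for the independence number of a graph $H$.

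\paragraph*{Signaling Schemes.}
The timing is the following.
\begin{enumerate}
\item The sender commits to a distribution over finitely many messages for each state.
\item Nature draws the state, and then draws the message and the type independently.
\item The receiver sees both. He accepts if and only if his conditional expected payoff from accepting is nonnegative.
\end{enumerate}
We identify a message with its \textbf{column} $x\in\R_+^\Omega$, where $x_\omega$ is the probability of sending it in state $\omega$. A scheme is thus a finite list of columns whose sum is $\one_\Omega$.

\paragraph*{The Value of a Message.}
For $f:\Omega\to\R$ let $\langle f,x\rangle_s=\sum_\omega w(\omega,s)f(\omega)x_\omega$. Write $u^+$ and $u^-$ for the positive and negative parts of $u$, and define
\[
U_s^+(x)=\langle u^+,x\rangle_s,\qquad U_s^-(x)=\langle u^-,x\rangle_s,\qquad R_s(x)=\langle v,x\rangle_s.
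\]
The set of types that \textbf{accept} $x$ is $A(x)=\{s:U_s^+(x)\ge U_s^-(x)\}$, and the \textbf{value} of $x$ is
\[
V(x)=\sum_{s\in A(x)}R_s(x).
\]
The sender's expected payoff is the total value of her columns, and $\opt$ denotes its supremum over all schemes. Note that $V\ge0$ and $V(\lambda x)=\lambda V(x)$ for $\lambda\ge0$. A list of columns whose sum is at most $\one_\Omega$ can be completed to a scheme with one more column, without lowering its value. We therefore treat such lists as schemes too. A $\rho$-approximation is a scheme of value at least $\opt/\rho$.

\begin{example}
There is a good state with prior $1/3$ and payoff $u=1$, and a bad state with prior $2/3$ and payoff $u=-1$. Let $v\equiv1$. The receiver reads a review that names the correct state with probability $3/4$, so $\kappa=3$. Consider a message that is always sent in the good state and is sent with probability $y$ in the bad state. A receiver with a favorable review accepts it for every $y\le1$. A receiver with an unfavorable review accepts it only if $y\le1/6$. Hence
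\[
V(1,y)=\begin{cases}1/3+2y/3 & \text{if } 0\le y\le 1/6,\\ 1/4+y/6 & \text{if } 1/6<y\le1.\end{cases}
\]
The maximum is attained at $y=1/6$, and the value drops from $4/9$ to about $5/18$ immediately afterwards. Approximating a column therefore need not approximate its value.
\end{example}

\section{Arbitrary Private Information}\label{sec:general}

In this section we prove Result I. We begin with the algorithm, since it explains the form of the reduction.

\subsection{An Approximation with Two Messages}

\begin{theorem}\label{thm:approx}
A $\min\{m,\,64\log^2 2\kappa\}$-approximation with two messages can be computed in polynomial time.
\end{theorem}

We compare against a sender who observes the type. View $[0,1]^{\Omega^-}$ as a subset of $\R_+^\Omega$, and let
\[
a_s=U_s^+(\one_{\Omega}),\qquad
f_s=\max\{R_s(z): z\in[0,1]^{\Omega^-},\ U_s^-(z)\le a_s\},\qquad
F_s=R_s(\one_{\Omega^+})+f_s .
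\]
These numbers can be computed in polynomial time. The next lemma says that a short list of columns serves all types.

\begin{lemma}\label{lem:few}
Suppose $\kappa<\infty$. We can compute in polynomial time columns $x^s\in[0,1]^\Omega$, for $s\in S$, such that $s$ accepts $x^s$ and $R_s(x^s)\ge F_s/8$. At most $8\log^2 2\kappa$ of these columns are distinct.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Define $\tilde U^-$, $\tilde R$, $\tilde a$ and $\tilde f$ like $U_s^-$, $R_s$, $a_s$ and $f_s$, with $\mu(\omega)$ in place of $w(\omega,s)$. Let $p_s=\min_\omega\pi(s\mid\omega)>0$. Each of $U_s^-$, $R_s$ and $a_s$ lies between $p_s$ and $\kappa p_s$ times its counterpart. Consequently, if $z$ is feasible in one of the programs defining $f_s$ and $\tilde f$, then $z/\kappa$ is feasible in the other. This gives
\[
p_s\tilde f/\kappa\le f_s\le\kappa^2p_s\tilde f.
\]
If $\tilde f=0$, then every $f_s$ is zero and we take $x^s=\one_{\Omega^+}$. Otherwise $\tilde a$ and all $a_s$ and $f_s$ are positive, and
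\begin{equation}\label{eq:range}
\kappa^{-2}\,\tilde f/\tilde a\;\le\; f_s/a_s\;\le\;\kappa^{2}\,\tilde f/\tilde a .
\end{equation}

Let $\lambda_s$ be the largest integer power of two that is at most $f_s/(2a_s)$, and let
\[
D_s=\{\omega\in\Omega^-: v(\omega)\ge\lambda_s|u(\omega)|\}.
\]
In an optimal solution for $f_s$, the states outside $D_s$ contribute at most $\lambda_sa_s\le f_s/2$. Hence $R_s(\one_{D_s})\ge f_s/2$, and in particular $D_s$ is nonempty. Let $t_s$ be the largest integer power of two that is at most $\min\{1,\,a_s/U_s^-(\one_{D_s})\}$. We set
\[
x^s=\one_{\Omega^+}+t_s\one_{D_s}.
\]
Type $s$ accepts this column. If $t_s=1$, its bad states contribute at least $f_s/2$ to $R_s(x^s)$. If $t_s<1$, then $t_sU_s^-(\one_{D_s})>a_s/2$, so they contribute
\[
t_sR_s(\one_{D_s})\ge t_s\lambda_sU_s^-(\one_{D_s})>\lambda_sa_s/2>f_s/8.
\]
In both cases $R_s(x^s)\ge F_s/8$.

It remains to count the columns. By~\eqref{eq:range}, $\lambda_s$ takes at most $4\log\kappa+2$ values, and each value determines the set $D=D_s$. For a fixed $D$, the ratio $a_s/U_s^-(\one_D)$ is within a factor $\kappa$ of $\tilde a/\tilde U^-(\one_D)$. So $t_s$ takes at most $2\log\kappa+2$ values for that $D$. The product of the two counts is at most $8\log^2 2\kappa$.
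\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
In any scheme, the sum of the columns accepted by $s$ lies in $[0,1]^\Omega$ and is itself accepted by $s$. Thus $s$ contributes at most $F_s$, and $\opt\le\sum_sF_s$.

If $z$ attains $f_s$, then the column $\one_{\Omega^+}+z$ has value at least $F_s$. The best of these $m$ columns is an $m$-approximation. If $\kappa<\infty$, the values of the distinct columns from Lemma~\ref{lem:few} add up to at least $\sum_sF_s/8$. One of them therefore has value at least $\opt/(64\log^2 2\kappa)$. We output the best column $x$ among all these candidates, together with $\one_\Omega-x$.
\end{proof}

\subsection{A Matching Hardness Result}

\begin{theorem}\label{thm:hard}
For every constant $\delta\in(0,1)$, no polynomial time algorithm has approximation ratio
\[
O\big(\max\{m^{1-\delta},\ \log^{2-\delta}2\kappa\}\big)
\]
unless P $=$ NP. This holds even if $\kappa<\infty$, $v\equiv1$, $n=m+1$, and there is only one good state.
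\end{theorem}

We reduce from the following gap problem.

\begin{fact}[H\aa stad~\cite{Has99}, Zuckerman~\cite{Zuc07}]\label{fact:is}
For every constant $\beta\in(0,1/2)$, it is NP-hard to distinguish graphs $H$ on $N_0$ vertices with $\alpha(H)\ge N_0^{1-\beta}$ from those with $\alpha(H)\le N_0^{\beta}$.
\end{fact}

\paragraph*{The Construction.}
Let $H$ have $N_0\ge2$ vertices, and let $r$ be a positive even constant. The vertices of the power graph $\Gamma$ are the $r$-tuples of vertices of $H$. Two tuples are adjacent, written $s\sim t$, if they are adjacent in $H$ in at least one coordinate. A set is independent in $\Gamma$ exactly when all its coordinate projections are independent in $H$. Hence $\alpha(\Gamma)=\alpha(H)^r$. Put
\[
N=N_0^r,\qquad L=\sqrt N,\qquad Q=N^2,\qquad \zeta=Q^{-2L}.
\]
Fix any bijection $s\mapsto(j_s,i_s)$ from the vertices of $\Gamma$ to $\{0,\dots,L-1\}^2$, and order the vertices lexicographically by these pairs. Define
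\[
c_{st}=\begin{cases}
1 & \text{if } t=s,\\
Q^{\,i_s-i_t} & \text{if } t<s,\ t\sim s \text{ and } j_t=j_s,\\
Q^{L} & \text{if } t\sim s \text{ and } j_t<j_s,\\
0&\text{otherwise.}
\end{cases}
\]
The instance has one good state $g$. It also has one bad state and one type for every vertex of $\Gamma$. We set $v\equiv1$ and $w=W/Z$, where
\begin{align*}
W(g,s)&=Q^{-j_s-1}, & u(g)&=Q,\\
W(t,s)&=c_{st}\,Q^{\,j_t-j_s}+\zeta, & u(t)&=-Q^{-j_t},
\end{align*}
and $Z$ is the sum of all entries of $W$. All these numbers have polynomial bit length. The entries of $W$ lie in $[Q^{-2L},Q^L]$, so any two entries and any two row sums are within a factor $Q^{3L}$ of each other. It follows that
\begin{equation}\label{eq:kappa}
\log\kappa\le 6L\log Q=12\sqrt N\log N .
\end{equation}
Multiplying the acceptance condition of type $s$ by $ZQ^{j_s}$, we see that $s$ accepts $x$ if and only if
\begin{equation}\label{eq:accept}
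\sum_t\big(c_{st}+\zeta Q^{\,j_s-j_t}\big)x_t\le x_g .
\end{equation}

\begin{lemma}\label{lem:sandwich}
The instance satisfies $\frac12\alpha(H)^r\le Z\cdot\opt\le\alpha(H)^r+rN_0+2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sandwich}]
Let $I$ be a maximum independent set of $\Gamma$. Take $x_g=1$, $x_t=1/2$ for $t\in I$, and $x_t=0$ for $t\notin I$. For $s\in I$, the left side of~\eqref{eq:accept} is at most $\frac12+\frac N2Q^{-L}\le1$. So every $s\in I$ accepts and contributes at least $W(s,s)/2\ge1/2$ to $Z\cdot V(x)$. This proves the lower bound.

For the upper bound, fix a scheme and scale its value by $Z$. The good state and the additive terms $\zeta$ together contribute at most their total weight, which is at most $N/Q+N^2\zeta\le1$. The remaining contribution of a column $x$ is
\[
T(x)=\sum_{s\in A(x)}\ \sum_t c_{st}\,Q^{\,j_t-j_s}x_t .
\]
Since the numbers $x_g$ sum to at most one, it suffices to prove
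\[
T(x)\le x_g\,\big(\alpha(H)^r+rN_0+1\big).
\]
If $x_g=0$, then~\eqref{eq:accept} gives $T(x)=0$. By homogeneity we may therefore assume $x_g=1$. Then
\begin{equation}\label{eq:load}
\sum_tc_{st}x_t\le1\qquad\text{for all } s\in A(x).
\end{equation}
As $c_{st}>0$ implies $j_t\le j_s$, each type contributes at most $1$ to $T(x)$.

Call $s\in A(x)$ \emph{heavy} if there is a bad state $t$ with $j_t=j_s$ and $c_{st}x_t>1/Q$. Fix one such state and call it $t(s)$. If $s\in A(x)$ is not heavy, then each of its $N$ terms in $T(x)$ is at most $1/Q$. For $j_t=j_s$ this holds by definition, and for $j_t<j_s$ it follows from~\eqref{eq:load}. The types that are not heavy thus contribute at most $N^2/Q=1$ in total.

We now count the heavy types, using the following property:
\begin{equation}\label{eq:triangular}
\text{if $s<s'$ are heavy, then } t(s)\not\sim s'.
\end{equation}
To prove it, let $t=t(s)$. Then $t\le s<s'$ and $c_{st}=Q^{\,i_s-i_t}\le Q^{L-1}$. Suppose that $t\sim s'$. If $j_{s'}=j_s$, then $i_{s'}>i_s$ and $c_{s't}=Q^{\,i_{s'}-i_t}$. If $j_{s'}>j_s$, then $c_{s't}=Q^L$. In both cases $c_{s't}x_t\ge Qc_{st}x_t>1$, which contradicts~\eqref{eq:load} for $s'$.

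By~\eqref{eq:triangular}, the heavy types with $t(s)=s$ form an independent set of $\Gamma$. There are at most $\alpha(H)^r$ of them. Every other heavy type has $t(s)\sim s$, and we assign it a coordinate in which $t(s)$ and $s$ are adjacent in $H$. Suppose $s<s'$ are assigned the same coordinate. In that coordinate $t(s)$ is adjacent to $s$, but by~\eqref{eq:triangular} it is not adjacent to $s'$. So $s$ and $s'$ differ in that coordinate. Hence each of the $r$ coordinates is assigned to at most $N_0$ types, and there are at most $\alpha(H)^r+rN_0$ heavy types in all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply the construction to the graphs of Fact~\ref{fact:is}, with $\beta=\delta/8$ and an even $r\ge1/\beta$. By Lemma~\ref{lem:sandwich}, $Z\cdot\opt$ is at least $N^{1-\beta}/2$ in the first case and at most $(r+3)N^\beta$ in the second. The ratio of these bounds is $\Omega(N^{1-\delta/4})$. On the other hand, $m=N$, and~\eqref{eq:kappa} gives
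\[
\max\{m^{1-\delta},\ \log^{2-\delta}2\kappa\}=O\big(N^{1-\delta/2}\log^2N\big).
\]
For large $N_0$, evaluating the output of an algorithm with the stated ratio would distinguish the two cases.
\end{proof}

\section{Bounded Private Information}\label{sec:bounded}

We now allow the running time to depend on $\kappa$. Section~\ref{sec:ptas} proves Result II, and Section~\ref{sec:limits} proves Result III.

\subsection{An Approximation Scheme}\label{sec:ptas}

\begin{theorem}\label{thm:ptas}
Given an instance with $\kappa<\infty$ and a number $\varepsilon\in(0,1)$, we can compute a scheme with at most $n+1$ messages and value at least $(1-\varepsilon)\opt$. The running time is $(nm)^{O(\kappa\varepsilon^{-2}\log(2/\varepsilon))}$ times a polynomial in the input length.
\end{theorem}

\begin{definition}[Sparse Scheme]
A column is \emph{$k$-sparse} if it has at most $k$ nonzero entries. We write $\opt_k$ for the supremum of the total value of a list of $k$-sparse columns whose sum is at most $\one_\Omega$.
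\end{definition}

The proof has three steps. We show that $\opt_k$ can be computed for small $k$, that every column is an average of columns that are mostly sparse and similar to it, and that a discount turns this similarity into acceptance.

For the first step we define a finite set $\mathcal Z_k$ of columns. Take a nonempty $T\subseteq\Omega$ with $|T|\le k$ and a set $S'$ of $|T|-1$ types. Consider the vectors supported in $T$ that satisfy $U_s^+(z)=U_s^-(z)$ for all $s\in S'$. If they form a line spanned by a nonnegative vector, we add that vector to $\mathcal Z_k$, normalized so that its entries sum to one. There are $(nm)^{O(k)}$ choices of $T$ and $S'$, and each is handled by Gaussian elimination.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Variables:} $\{\lambda_z\}_{z\in\mathcal Z_k}$, where $\lambda_z z$ is a column of the scheme.

\smallskip
\textbf{Linear Program:}
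\[
\begin{array}{lll}
\max & \displaystyle\sum_{z\in\mathcal Z_k}\lambda_zV(z) &\\[3ex]
\text{s.t.} & \displaystyle\sum_{z\in\mathcal Z_k}\lambda_zz_\omega\le1, & \forall\omega\in\Omega\\[3ex]
& \lambda_z\ge0, & \forall z\in\mathcal Z_k
\end{array}
\]
\end{minipage}}
\caption{The linear program for the best list of $k$-sparse columns.}\label{fig:lp}
\end{figure}

\begin{lemma}\label{lem:lp}
The optimal value of the LP in Figure~\ref{fig:lp} is $\opt_k$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
A feasible solution is a list of $k$-sparse columns, so the LP value is at most $\opt_k$. Conversely, let $x$ be a nonzero $k$-sparse column, and consider the pointed polyhedral cone
\[
C=\{z\ge0:\ \supp z\subseteq\supp x,\ \ U_s^+(z)\ge U_s^-(z)\text{ for all } s\in A(x)\}.
\]
Let $z$ generate an extreme ray of $C$, and let $T=\supp z$. The constraints that are tight at $z$ determine the line through $z$. Hence the tight type constraints, restricted to the coordinates in $T$, have rank $|T|-1$. A positive multiple of $z$ therefore belongs to $\mathcal Z_k$.

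Since $x\in C$, we can write $x=\sum_z\lambda_zz$ with $\lambda_z\ge0$ and $z\in\mathcal Z_k\cap C$. Every type in $A(x)$ accepts each such $z$, and $v\ge0$. Thus
\[
\sum_z\lambda_zV(z)\ge\sum_z\lambda_z\sum_{s\in A(x)}R_s(z)=V(x).
\]
Decomposing every column of a $k$-sparse list in this way gives a feasible solution of at least the same value.
\end{proof}

The second step uses a standard consequence of Bernstein's inequality. Let $Y$ be a sum of independent random variables with values in $[0,b]$, let $a\ge\E Y$, and let $0<\eta\le1$. Then
\begin{equation}\label{eq:bernstein}
\Pr[Y-\E Y>\eta a]\le e^{-\eta^2a/(3b)}\qquad\text{and}\qquad \Pr[\E Y-Y>\eta a]\le e^{-\eta^2a/(3b)}.
\end{equation}
We do not ask a sample to be accurate for all types simultaneously. This is why the sample size below is independent of $m$.

\begin{lemma}\label{lem:sample}
Let $\kappa<\infty$, $\eta\in(0,1/4]$ and $f_1,\dots,f_J:\Omega\to\R_+$. Put
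\[
K=\lceil3\kappa\eta^{-2}\ln(4J/\eta)\rceil,\qquad k=2JK+3.
\]
For every column $x$ there is a random column $y$, taking finitely many values, with $\E y=x$ and the following property. Let $\mathcal E_s$ be the event that $y$ is $k$-sparse and
\[
|\langle f_j,y\rangle_s-\langle f_j,x\rangle_s|\le2\eta\,\langle f_j,x\rangle_s\qquad\text{for all } j\le J.
\]
Then $\E[y_\omega\one_{\mathcal E_s}]\ge(1-\eta)x_\omega$ for every state $\omega$ and every type $s$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $M_j=\sum_\omega\mu(\omega)f_j(\omega)x_\omega$, and define
\[
q_\omega=\min\Big\{1,\ \frac1n+K\sum_{j:M_j>0}\frac{\mu(\omega)f_j(\omega)x_\omega}{M_j}\Big\}.
\]
Draw independent Bernoulli variables $\xi_\omega$ with means $q_\omega$, and set $y_\omega=\xi_\omega x_\omega/q_\omega$. Clearly $\E y=x$. Since $\sum_\omega q_\omega\le JK+1$, inequality~\eqref{eq:bernstein} gives
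\[
\Pr\big[|\supp y|>2JK+2\big]\le e^{-K/3}\le\eta/4.
\]

Fix $s$ and $j$, and let $a=\langle f_j,x\rangle_s$. If $M_j=0$, then $\langle f_j,y\rangle_s=a=0$ always. Otherwise, note that $a\ge\pi(s\mid\omega)M_j/\kappa$ for every $\omega$. The states with $q_\omega=1$ contribute a constant to $\langle f_j,y\rangle_s$. Any other state contributes at most
\begin{equation}\label{eq:term}
\frac{\pi(s\mid\omega)\,\mu(\omega)f_j(\omega)x_\omega}{q_\omega}\le\frac{\pi(s\mid\omega)M_j}{K}\le\frac{\kappa}{K}\,a .
\end{equation}
Applying~\eqref{eq:bernstein} to these states, we obtain
\[
\Pr\big[|\langle f_j,y\rangle_s-a|>\eta a\big]\le2e^{-\eta^2K/(3\kappa)}\le\frac{\eta}{2J}.
\]
So for a fixed $s$, with probability at least $1-\eta$, the column $y$ is $(2JK+2)$-sparse and all $J$ relative errors are at most $\eta$.

Now fix $\omega$. By independence, a sample of $y$ conditioned on $\xi_\omega=1$ is obtained from an unconditioned sample by overwriting $\xi_\omega$ with $1$. This enlarges the support by at most one. It changes nothing if $q_\omega=1$, and otherwise~\eqref{eq:term} shows that it changes each relative error by at most $\kappa/K\le\eta$. Hence $\Pr[\mathcal E_s\mid\xi_\omega=1]\ge1-\eta$. The lemma follows from the identity $\E[y_\omega\one_{\mathcal E_s}]=x_\omega\Pr[\mathcal E_s\mid\xi_\omega=1]$.
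\end{proof}

The third step is the discount.

\begin{lemma}\label{lem:discount}
For $\kappa<\infty$ and $\varepsilon\in(0,1)$, we have $\opt_k\ge(1-\varepsilon)\opt$ with $k=O(\kappa\varepsilon^{-2}\log(2/\varepsilon))$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:discount}]
Let $\eta=\varepsilon/5$ and $\gamma=(1-2\eta)/(1+2\eta)\ge1-4\eta$. Given a column $x$, apply Lemma~\ref{lem:sample} with $f_1=u^+$ and $f_2=u^-$, and let $k$ be as in that lemma. If $y$ is not $k$-sparse, set $\hat y=0$. Otherwise set
\[
\hat y_\omega=\begin{cases}y_\omega&\text{if }\omega\in\Omega^+,\\ \gamma\, y_\omega&\text{if }\omega\in\Omega^-.\end{cases}
\]
Then $\hat y$ is always $k$-sparse, and $\E\hat y\le x$. If $s\in A(x)$ and $\mathcal E_s$ occurs, then
\[
U_s^+(\hat y)\ge(1-2\eta)U_s^+(x)\ge(1-2\eta)U_s^-(x)=\gamma(1+2\eta)U_s^-(x)\ge U_s^-(\hat y),
\]
so $s$ accepts $\hat y$. Therefore
\[
\E V(\hat y)\ge\sum_{s\in A(x)}\sum_\omega w(\omega,s)v(\omega)\,\gamma\,\E[y_\omega\one_{\mathcal E_s}]\ge\gamma(1-\eta)V(x)\ge(1-\varepsilon)V(x).
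\]
Replace $x$ by the columns $\Pr[\hat y=z]\cdot z$, one for each possible value $z$ of $\hat y$. Their sum is at most $x$, and by homogeneity their total value is $\E V(\hat y)$. Doing this for every column of an arbitrary scheme proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Take $k$ from Lemma~\ref{lem:discount}, construct $\mathcal Z_k$, and compute a basic optimal solution of the LP in Figure~\ref{fig:lp}. The LP has $(nm)^{O(k)}$ variables, and its coefficients have polynomial bit length. The solution uses at most $n$ columns. By Lemmas~\ref{lem:lp} and~\ref{lem:discount}, its value is at least $(1-\varepsilon)\opt$. One further column completes it to a scheme.
\end{proof}

\subsection{Limits on the Running Time}\label{sec:limits}

Both lower bounds in this section use the following restricted instances.

\begin{definition}[Unit Instance]
A \emph{unit instance} is specified by a set $B$ of bad states, a weight $p_s>0$ for each type, and a linear \emph{load} $\ell_s(y)=\sum_{i\in B}c_{si}y_i$ with $c_{si}\ge0$ for each type. There is one good state $g$. The payoffs are $v\equiv1$, $u(g)=1$, and $u(i)=-1$ for $i\in B$. The joint distribution is $w(g,s)=p_s/Z$ and $w(i,s)=p_sc_{si}/Z$, where $Z$ is the normalizing constant. For $y\in\R_+^B$ we write
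\[
\val(y)=\sum_{s:\ \ell_s(y)\le1}p_s\big(1+\ell_s(y)\big).
\]
\end{definition}

\begin{lemma}\label{lem:unit}
In a unit instance, $\ \sup_{y\in[0,1]^B}\val(y)\le Z\cdot\opt\le\sup_{y\in\R_+^B}\val(y)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:unit}]
Write a column as $x=(x_g,x_B)$. Type $s$ accepts it if and only if $\ell_s(x_B)\le x_g$. Hence $V(x)=0$ if $x_g=0$, and $Z\cdot V(x)=x_g\val(x_B/x_g)$ otherwise. The column $(1,y)$ gives the lower bound. The upper bound holds because the entries $x_g$ of a scheme sum to at most one.
\end{proof}

\paragraph*{The Dependence on $\kappa$.}
ETH asserts that 3-SAT on $N$ variables requires time $2^{\Omega(N)}$~\cite{IPZ01}. We use the following standard fact. Its first part is the APX-hardness of independent set in cubic graphs~\cite{AK00}. Its second part combines the sparsification lemma~\cite{IPZ01}, PCPs of quasi-linear size~\cite{Din07}, and the linear-size reductions of~\cite{PY91,AK00}.

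\begin{fact}\label{fact:cubic}
There is a constant $\gamma_0\in(0,1)$ such that estimating $\alpha(H)/N$ within additive error $\gamma_0$, for cubic graphs $H$ on $N$ vertices, is NP-hard. Under ETH it cannot be done in time $2^{O(N^{1-\delta})}$ for any $\delta>0$.
\end{fact}

\begin{theorem}\label{thm:eth}
There is a constant $\varepsilon_0>0$ such that computing a scheme of value at least $\opt-\varepsilon_0$ is NP-hard for unit instances with $\kappa=O(n)$. Under ETH, for every $\delta\in(0,1)$, it cannot be done in time $(nm)^{O(\kappa^{1-\delta})}$ times a polynomial in the input length.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Let $H$ be a cubic graph on $N$ vertices, and let $B$ be its vertex set. We create the following types:
\begin{itemize}
\item for each vertex $i$, a type with weight $4$ and load $y_i$;
\item for each vertex $i$, a type with weight $1$ and load $2y_i$;
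\item for each edge $ij$, a type with weight $2$ and load $\frac23(y_i+y_j)$.
\end{itemize}
Then $\sum_sp_s=8N$ and $Z=18N$. We claim that
\begin{equation}\label{eq:cubic}
Z\cdot\opt=13N+2\alpha(H).
\end{equation}

Consider any $y\in\R_+^B$. If $y_i>3/2$, then every type whose load involves $y_i$ rejects, so resetting $y_i$ to zero does not lower $\val(y)$. We may thus assume $y\in[0,3/2]^B$. An accepting edge type $ij$ contributes $(1+\frac43y_i)+(1+\frac43y_j)$. If we credit this amount to every edge, whether it accepts or not, the total over all types becomes $\sum_i\phi(y_i)$, where
\[
\phi(y)=\begin{cases}8+10y&\text{if }0\le y\le1/2,\\ 7+8y&\text{if }1/2<y\le1,\\ 3+4y&\text{if }1<y\le3/2.\end{cases}
\]
We have $\phi\le15$ everywhere and $\phi\le13$ on $[0,3/4]$. Let $I=\{i:y_i>3/4\}$, and let $e(I)$ be the number of edges inside $I$. Each of these edges rejects, although it was credited more than $4$. Since $\alpha(H)\ge|I|-e(I)$, we get
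\[
\val(y)\le13N+2|I|-4e(I)\le13N+2\alpha(H).
\]
Equality holds if $y_i=1$ on a maximum independent set and $y_i=1/2$ elsewhere, because then all edge types accept. Lemma~\ref{lem:unit} now gives~\eqref{eq:cubic}.

To make $\kappa$ finite, add $\zeta/N$ to every coefficient $c_{si}$, for a constant $\zeta\in(0,1)$. Let $\opt'$ be the new optimum. The new normalizing constant is $Z'=(18+8\zeta)N$. A type that accepts a column in the new instance also accepts it in the old one, and the added weight is $8\zeta N$. Hence $\opt'\le\opt+\zeta$. Conversely, divide the optimal vector $y\in[0,1]^B$ found above by $1+\zeta$. Every type that accepted before still accepts, so $\opt'\ge\opt/(1+\zeta)^2\ge\opt-2\zeta$. Thus
\[
\Big|\opt'-\frac{13}{18}-\frac{\alpha(H)}{9N}\Big|\le2\zeta .
\]
In the new instance, $\pi(s\mid g)=p_s/(8N)$ and $\pi(s\mid i)=p_s(c_{si}+\zeta/N)/(10+8\zeta)$. All these probabilities lie between $p_s\zeta/(18N)$ and $3p_s/10$, so $\kappa\le6N/\zeta$.

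Choose a rational $\varepsilon_0=\zeta\le\gamma_0/27$. The value of any scheme within $\varepsilon_0$ of $\opt'$ determines $\alpha(H)/N$ within $9(\varepsilon_0+2\zeta)\le\gamma_0$. Moreover, $n$, $m$ and $\kappa$ are all $O(N)$, so $(nm)^{O(\kappa^{1-\delta})}=2^{O(N^{1-\delta/2})}$. Both statements follow from Fact~\ref{fact:cubic}.
\end{proof}

\paragraph*{The Dependence on $\varepsilon$.}
When $\kappa=1$ the type is uninformative, and the problem is a fractional knapsack. We now show that any constant amount of private information makes exact optimization hard.

\begin{theorem}\label{thm:nofptas}
For every constant $\kappa_0>1$, it is NP-hard to compute $\opt$ within some inverse polynomial additive error for unit instances with $\kappa\le\kappa_0$. In particular, these instances admit no FPTAS unless P $=$ NP.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:nofptas}]
Fix a rational $\eta\in(0,1]$ with $(1+\eta)^2\le\kappa_0$. We reduce from deciding whether a graph $H$ with $N$ vertices and edge set $E\neq\emptyset$ has a clique of size $d$, where $3\le d\le N$. Put
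\[
h=\binom d2,\qquad\lambda=\frac4{d^2(d-1)},\qquad\tau=\frac{\eta}{2N^6},\qquad\psi(c)=\frac{2}{c(c-1)}+\lambda c\quad(c\ge2).
\]
The function $\psi$ is convex, $\psi(d)=1/h+\lambda d\le1$, and
\[
\psi(d+1)-\psi(d)=\frac4{d^2(d^2-1)},\qquad\psi(d-1)-\psi(d)=\frac8{d^2(d-1)(d-2)}.
\]
Hence
\begin{equation}\label{eq:convex}
\psi(c)\ge\psi(d)+4d^{-4}\qquad\text{for every integer } c\ge2 \text{ with } c\ne d.
\end{equation}

The bad states are the edges of $H$. Writing $X=\sum_{e\in E}y_e$, we create the following types:
\begin{itemize}
\item a base type with weight $1$ and load $X$;
\item for each edge $e$, a type with weight $\tau$ and load $X+\tau y_e$;
\item for each vertex $i$, a type with weight $\lambda\tau/2$ and load $X+\eta\sum_{e\ni i}y_e$.
\end{itemize}
All coefficients lie in $[1,1+\eta]$, so $\kappa\le(1+\eta)^2$. The total weight $P=\sum_sp_s$ satisfies $P\le1+\tau N^2\le1+d^{-4}$. It is convenient to work with
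\[
\loss(y)=2P-\val(y)=\sum_{s:\ \ell_s(y)\le1}p_s\big(1-\ell_s(y)\big)+\sum_{s:\ \ell_s(y)>1}2p_s .
\]

Suppose $H$ has a clique of size $d$. Set $y_e=(1-\tau/h)/h$ on its $h$ edges and $y_e=0$ elsewhere. Every load is at least $X=1-\tau/h$, and only the $d$ vertex types of the clique can reject. Therefore
\[
\loss(y)\le P\tau/h+\lambda\tau d\le\tau\big(\psi(d)+d^{-4}\big).
\]

Now suppose $H$ has no such clique. We claim that every $y\in\R_+^E$ satisfies
\begin{equation}\label{eq:no}
\loss(y)\ge\tau\big(\psi(d)+3d^{-4}\big).
\end{equation}
The right side is less than $2\tau$, so the claim holds if the base type or an edge type rejects. Assume that they all accept, and put $t=1-X\ge0$. Let $C$ be the set of vertices whose types reject, and let $e(C)$ be the number of edges inside $C$. Then $\loss(y)\ge t+\lambda\tau|C|$.

Every edge has $y_e\le t/\tau$. The edges with an endpoint outside $C$ have total mass at most $Nt/\eta$. Thus $1=t+X\le t\,(1+e(C)/\tau+N/\eta)$. Since $\tau(1+N/\eta)\le N^{-5}\le d^{-4}$, this gives
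\[
t\ge\frac{\tau}{e(C)+d^{-4}} .
\]
If $e(C)=0$, then $t\ge2\tau$ and~\eqref{eq:no} holds. Otherwise $|C|\ge2$ and
\[
\loss(y)/\tau\ge\frac1{e(C)}+\lambda|C|-d^{-4}.
\]
If $|C|\ne d$, then $1/e(C)+\lambda|C|\ge\psi(|C|)$, and~\eqref{eq:no} follows from~\eqref{eq:convex}. If $|C|=d$, then $e(C)\le h-1$. So $1/e(C)\ge1/h+1/h^2\ge1/h+4d^{-4}$, and~\eqref{eq:no} follows again.

By Lemma~\ref{lem:unit}, the values of $\opt$ in the two cases are separated by known thresholds that differ by $2\tau d^{-4}/Z$. As $Z=O(N^2)$, this gap is $1/\poly(N)$. Since $\opt\le1$, an FPTAS would distinguish the two cases in polynomial time.
\end{proof}

\section{Further Extensions and Future Directions}\label{sec:extensions}

\subsection{Extensions of the Model}

\paragraph*{Competing Senders:}
Suppose two senders address the same receiver with messages that are independent given the state, as in~\cite{HWL24}. Once the second sender's scheme is fixed, her message is a type in our sense. Theorems~\ref{thm:hard}, \ref{thm:eth} and~\ref{thm:nofptas} therefore apply to best responses with two senders and two actions. The high-value schemes in our reductions use two messages, so the results also hold under any cap of at least two on the responding sender's number of messages.

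\paragraph*{Ordered Actions:}
Let the receiver choose an action in $\{1,\dots,\ell\}$, with payoffs $u(\omega,a)$ for him and $v(\omega,a)\ge0$ for the sender. Assume that $v$ is nondecreasing in $a$, and that the receiver takes his highest best response. For $a<b$ let
\[
B_{ab}=\{\omega:u(\omega,b)<u(\omega,a)\}.
\]
We call the instance \emph{single-crossing} if these sets form a chain under inclusion. This holds, for example, if the states are ordered and $u$ is supermodular. It always holds for $\ell=2$.

\begin{theorem}\label{thm:ordered}
For constant $\ell$ and $\kappa$, single-crossing instances admit a PTAS.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
Let $a_s(x)$ be the action of type $s$ on column $x$, so that $V(x)=\sum_s\langle v(\cdot,a_s(x)),x\rangle_s$. Put $D=\binom\ell2$, $\eta=\varepsilon/(5D)$ and $\gamma=(1-2\eta)/(1+2\eta)$. Apply Lemma~\ref{lem:sample} to the $J=2D$ positive and negative parts of the functions $u(\cdot,b)-u(\cdot,a)$ with $a<b$. Let $\rho(\omega)$ be the number of pairs $a<b$ with $\omega\in B_{ab}$. Set $\hat y_\omega=\gamma^{\rho(\omega)}y_\omega$ if $y$ is $k$-sparse, and $\hat y=0$ otherwise.

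Fix a type $s$, let $b=a_s(x)$, and consider any $a<b$. If $\omega\in B_{ab}$ and $\omega'\notin B_{ab}$, then every set of the chain that contains $\omega'$ also contains $\omega$. Hence $\rho(\omega)\ge\rho(\omega')+1$. So there is a number $t>0$ such that the multiplier $\gamma^{\rho(\cdot)}$ is at least $t$ outside $B_{ab}$ and at most $\gamma t$ inside it. Write $f=u(\cdot,b)-u(\cdot,a)$. On the event $\mathcal E_s$,
\[
\langle f,\hat y\rangle_s\ge t(1-2\eta)\langle f^+,x\rangle_s-\gamma t(1+2\eta)\langle f^-,x\rangle_s=t(1-2\eta)\langle f,x\rangle_s\ge0 .
\]
Thus $a_s(\hat y)\ge b$ on $\mathcal E_s$. Since $v$ is nonnegative and nondecreasing in the action,
\[
\E V(\hat y)\ge\gamma^D(1-\eta)V(x)\ge(1-\varepsilon)V(x).
\]
Splitting columns as in Lemma~\ref{lem:discount} gives $\opt_k\ge(1-\varepsilon)\opt$, with $k=O(\kappa\ell^6\varepsilon^{-2}\log(\ell/\varepsilon))$.

To compute $\opt_k$, define $\mathcal Z_k$ using the $mD$ indifference equations between pairs of actions. In the proof of Lemma~\ref{lem:lp}, let $C$ be the cone of columns $z$ supported in $\supp x$ for which $a_s(x)$ is a best response of every type $s$. Every $z\in C$ has $a_s(z)\ge a_s(x)$ for all $s$, so decomposing $x$ into extreme rays again loses no value. The resulting LP has $(nm\ell)^{O(k)}$ variables.
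\end{proof}

\subsection{Future Directions}

Three questions remain open.
\begin{enumerate}
\item For constant $\kappa$, Theorem~\ref{thm:nofptas} excludes an FPTAS, but it does not exclude a running time of the form $f(\varepsilon)\poly(n,m)$. Can $\varepsilon$ be removed from the exponent?
\item Our algorithms assume that the sender weakly prefers acceptance in every state. If she sometimes prefers rejection, the discount can hurt her. Is there an additive PTAS for bounded $\kappa$ in that case?
\item The exponent in Theorem~\ref{thm:ordered} grows with the number of actions. Is there a PTAS for single-crossing instances with bounded $\kappa$ and arbitrarily many actions?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AK00} P.~Alimonti and V.~Kann. Some APX-completeness results for cubic graphs. \emph{Theoretical Computer Science}, 237:123--134, 2000.

\bibitem{Alt94} I.~Alth\"ofer. On sparse approximations to randomized strategies and convex combinations. \emph{Linear Algebra and its Applications}, 199:339--355, 1994.

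\bibitem{CV21} Y.~Cai and G.~Velegkas. How to sell information optimally: an algorithmic study. In \emph{ITCS}, 2021.

\bibitem{CLN13a} P.~Chalermsook, B.~Laekhanukit, and D.~Nanongkai. Graph products revisited: tight approximation hardness of induced matching, poset dimension and more. In \emph{SODA}, 2013.

\bibitem{CLN13b} P.~Chalermsook, B.~Laekhanukit, and D.~Nanongkai. Independent set, induced matching, and pricing: connections and tight (subexponential time) approximation hardnesses. In \emph{FOCS}, 2013.

\bibitem{CCD15} Y.~Cheng, H.~Y. Cheung, S.~Dughmi, E.~Emamjomeh-Zadeh, L.~Han, and S.-H. Teng. Mixture selection, mechanism design, and signaling. In \emph{FOCS}, 2015.

\bibitem{DW12} C.~Daskalakis and S.~M. Weinberg. Symmetries and optimal multi-dimensional mechanism design. In \emph{EC}, 2012.

\bibitem{Din07} I.~Dinur. The PCP theorem by gap amplification. \emph{Journal of the ACM}, 54(3), 2007.

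\bibitem{DX17} S.~Dughmi and H.~Xu. Algorithmic persuasion with no externalities. In \emph{EC}, 2017.

\bibitem{ERRS09} K.~Elbassioni, R.~Raman, S.~Ray, and R.~Sitters. On the approximability of the maximum feasible subsystem problem with 0/1-coefficients. In \emph{SODA}, 2009.

\bibitem{GS19} Y.~Guo and E.~Shmaya. The interval structure of optimal disclosure. \emph{Econometrica}, 87(2):653--675, 2019.

\bibitem{GHK05} V.~Guruswami, J.~D. Hartline, A.~R. Karlin, D.~Kempe, C.~Kenyon, and F.~McSherry. On profit-maximizing envy-free pricing. In \emph{SODA}, 2005.

\bibitem{Has99} J.~H\aa stad. Clique is hard to approximate within $n^{1-\varepsilon}$. \emph{Acta Mathematica}, 182:105--142, 1999.

\bibitem{HWL24} S.~Hossain, T.~Wang, T.~Lin, Y.~Chen, D.~C. Parkes, and H.~Xu. Multi-sender persuasion: a computational perspective. In \emph{ICML}, 2024.

\bibitem{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{Journal of Computer and System Sciences}, 63(4):512--530, 2001.

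\bibitem{KG11} E.~Kamenica and M.~Gentzkow. Bayesian persuasion. \emph{American Economic Review}, 101(6):2590--2615, 2011.

\bibitem{KMZL17} A.~Kolotilin, T.~Mylovanov, A.~Zapechelnyuk, and M.~Li. Persuasion of a privately informed receiver. \emph{Econometrica}, 85(6):1949--1964, 2017.

\bibitem{LMM03} R.~J. Lipton, E.~Markakis, and A.~Mehta. Playing large games using simple strategies. In \emph{EC}, 2003.

\bibitem{PY91} C.~H. Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{Journal of Computer and System Sciences}, 43(3):425--440, 1991.

\bibitem{VT26} I.~A. Vurankaya and U.~Topcu. Learning to persuade privately informed receivers. arXiv:2607.28342, 2026.

\bibitem{Xu20} H.~Xu. On the tractability of public persuasion with no externalities. In \emph{SODA}, 2020.

\bibitem{Zuc07} D.~Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. \emph{Theory of Computing}, 3:103--128, 2007.

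\end{thebibliography}

\end{document}
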